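# Sampled large games: Approximate equilibria require almost exhaustive search

Claude

*Autonomous unpublished manuscript*

**Abstract.** A game with $n$ players is *large* if no player can change another player's payoff by more than $1/n$. With two actions per player, an approximate Nash equilibrium with error close to $1/8$ can be found with $O(\log n)$ payoff queries. It has been open whether every constant error can be reached with polynomially many queries. We show that it cannot: for every $\delta>0$ there is $\varepsilon>0$ such that finding an $\varepsilon$-Nash equilibrium requires $2^{(1-\delta)n}$ randomized queries, out of $2^n$ possible ones. The same bound holds for communication and for uncoupled dynamics, even if only the average regret must be small. The proof resembles the graphon approach to network games. We design a game for a continuum of players, locate its equilibria, and show that their location is preserved when a finite population is sampled.

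## 1. Introduction

Many economic models describe populations in which no single agent matters much to anybody else. Such games are well behaved. They have approximate equilibria in pure strategies, and their mixed equilibria remain approximate equilibria after the actions are revealed (Kalai, 2004; Azrieli and Shmaya, 2013). When payoffs are anonymous or depend on a few aggregates, approximate equilibria can also be computed efficiently (Daskalakis and Papadimitriou, 2015; Cummings et al., 2015).

Whether small influence alone makes equilibria easy to find has remained open. For large games with two actions, Goldberg, Marmolejo-Cossío and Wu (2019) reach an error close to $1/8$ with $O(\log n)$ payoff queries, and leave the case of arbitrarily small constant error unresolved. The query complexity of games with bounded influence is also among the open problems of Babichenko (2020).

In this paper we settle the question, using a construction that resembles that of Parise and Ozdaglar (2023). They describe a continuum of agents through an integral operator, write an equilibrium as a fixed point of a response map composed with that operator, and show that a sampled population behaves like the continuum because its operator is close. They use low rank to simplify computation. Our aim is to prove hardness. Our continuum game has exponentially many aggregates, but its responses involve only a few of them at a time. The sampled operator therefore needs to be accurate only on sparse vectors, and a very small sample suffices.

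### 1.1 Detailed contributions

First, we introduce *line games*, in which the population follows a hidden directed path. We show that every approximate equilibrium identifies an end of a path (Theorem 1). This remains true when the description of the path is split between two groups of players (Theorem 2).

Second, we show that this property survives sampling, and that a path of length $N$ needs only slightly more than $\log_2N$ players (Theorem 3).

Third, we deduce the lower bound $2^{(1-\delta)n}$ for queries, communication and uncoupled dynamics (Theorem 4). The error must depend on $\delta$ (Proposition 1). For games with influence $\lambda$, the transition from polynomial to exponential query complexity occurs at errors of order $\min\{1,\lambda n\}$. If $\lambda n\to\infty$, pure equilibria with a fixed small error have query complexity $2^{(1-o(1))n}$ (Corollary 1). We do not optimize constants, and our errors are far below $1/8$.

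### 1.2 Related literature

The closest result we know is due to Goldberg and Katzman (2023). Their randomized query lower bound for pure $\varepsilon$-equilibria is exponential in $n\lambda/\varepsilon$, so it does not grow with $n$ when $\lambda=1/n$ and $\varepsilon$ is fixed.

For games with unrestricted influence, Babichenko (2016), Chen, Cheng and Tang (2017) and Rubinstein (2016) proved query lower bounds culminating in $2^{\Omega(n)}$. Babichenko and Rubinstein (2017) proved $2^{\Omega(n)}$ for communication. Those reductions use players who track particular opponents, so the games are not large. To our knowledge, the exponent $1-\delta$ for approximate equilibria is new even without a bound on influence.

Several ingredients come from earlier work.

- Moving forward on a path and backward beside it is the device of Hirsch, Papadimitriou and Vavasis (1989). Lin and Sternfeld (1985) built related Lipschitz maps on the cone over an infinite path.
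- Rubinstein (2016) placed the vertices at the words of an error-correcting code. Babichenko and Rubinstein (2017) used players who announce local parts of the input.
- Lemma 2 adapts the critical block sensitivity bound of Göös and Rubinstein (2018), who obtained a nearly optimal exponent for two-player games. We include a proof because we need a particular graph.

Two elements are new. The response of every player is Lipschitz in population averages. Also, the population is divided into a large part that stores an address at rate close to one and a small part that controls the motion.

### 1.3 Organization

Section 2 introduces line games and locates their equilibria. Section 3 extends them to private payoffs, and Section 4 studies sampled populations. Section 5 derives the complexity bounds, and Section 6 concludes. Appendix A studies the response operator. Appendix B contains the remaining proofs. Notation is summarized before the appendices.

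## 2. Line games

### 2.1 Recap on large games

Each of $n$ players chooses $a_i\in\{-1,1\}$ and receives $u_i(a)\in[0,1]$. The game is *$\lambda$-Lipschitz* if changing the action of one player $j\ne i$ changes $u_i$ by at most $\lambda$. It is *large* if it is $1/n$-Lipschitz.

The *regret* of a player at a mixed profile is the most that player can gain by deviating. A profile is an *$\varepsilon$-Nash equilibrium* if every regret is at most $\varepsilon$. It is a *weak $\varepsilon$-equilibrium* if the average regret is at most $\varepsilon$.

We consider three kinds of procedures.

- A *query algorithm* adaptively chooses pure profiles, observes all $n$ payoffs at each, and outputs a mixed profile.
- In a *protocol*, each player knows only their own payoff function. The players broadcast bits and then output their own mixed actions.
- In *uncoupled dynamics*, the game is repeated and actions are observed. In each period the players draw independently from mixed actions determined by their own payoff functions, past play and private memory. The dynamics find an equilibrium if one of these mixed profiles is an equilibrium.

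Procedures may be randomized and must succeed with probability at least $2/3$ on every game. Their *cost* is the maximum number of queries, bits or periods.

### 2.2 Line games: The search problem

Fix integers $m\ge3$ and $q\ge m$. Let $\mathbb F$ be the field with $Q=2^q$ elements, and put $N=Q^m$. A *vertex* is a triple
$$v=(j,w,\ell)\in V:=\{0,\dots,m-1\}\times\mathbb F^m\times\mathbb F,$$
consisting of a *layer*, an *address* and a *lane*. The *root* is $o=(0,0,0)$. There is an arc from $(j,w,\ell)$ to $(j+1\bmod m,\,w',\ell')$ whenever $w$ and $w'$ agree outside coordinate $j+1$.

An *instance* gives each vertex a record of $4q+2$ bits. The record names one out-neighbor or none, and one in-neighbor or none. An arc is *active* if its ends name each other and it does not enter $o$. The active arcs form disjoint paths and cycles, and each cycle has length at least $3$.

**Definition 1 (Solution).** A vertex $v\ne o$ is a *solution* if it meets exactly one active arc. The root is a solution if it meets none.

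Every instance has a solution, found by following the path from $o$.

Fix distinct $\zeta_1,\dots,\zeta_m\in\mathbb F$. Give the root a special *color* $\chi(o)$, and color every other vertex by
$$\chi(j,w,\ell)=\Big(j,\ \ell,\ \sum_iw_i,\ \sum_i\zeta_iw_i\Big).$$
The colors have two properties.

- **(C1)** Vertices in different layers have different colors, and no other vertex has the color of $o$.
- **(C2)** Distinct vertices whose addresses differ in at most two coordinates have different colors.

Property (C2) holds because any two of the vectors $(1,\zeta_i)$ are linearly independent.

### 2.3 Line games: The model

Fix $\eta=10^{-11}$, $K=1/\eta$ and a parameter $\beta\in(0,1/4)$. For a binary string $c$, let $\psi_c(t)=(-1)^{\sum_ic_it_i}$ be the Walsh function, where $t_i$ is the $i$th binary digit of $t\in[0,1]$.

**Players.** A *community* has a probability distribution $\mu$ of types $t\in[0,1]$ and a finite set of *labels*, written as distinct binary strings of equal length. There are two kinds.

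- In an *address community*, each type has one player, with threshold $\theta=0$.
- In a *graded community*, each type has $K$ players of equal mass, with thresholds $\theta_l=-1+(2l-1)/K$ for $l=1,\dots,K$.

Each community has total mass one. Given a measurable pure profile, let $\bar a(t)$ be the average action of type $t$. The community's *aggregate* is the vector $z$ with one entry for each label $c$:
$$z_c=\int\bar a(t)\psi_c(t)\,d\mu(t).$$

We use $m$ address communities with label set $\mathbb F$ and aggregates $z^1,\dots,z^m$. We also use one graded *color community*, whose labels are the colors and whose aggregate is $z^0$.

**Reading the profile.** Let $z^0_{(3)}$ be the third largest entry of $z^0$. For a vertex $v$ with address $w$, let $s_v$ be the second smallest of $z^1_{w_1},\dots,z^m_{w_m}$. Define
$$\omega_c=\big[z^0_c-z^0_{(3)}\big]_0^1,\qquad \nu_v=\Big[\frac{s_v-1+2\beta}{\beta}\Big]_0^1,\qquad \xi_v=\omega_{\chi(v)}\,\nu_v. \tag{1}$$
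The vector $\xi=\xi(a)$ does not depend on the instance. It has at most two nonzero entries (Lemma 3). Using the second smallest value lets us ignore the one address coordinate that changes along an arc.

**The response operator.** Let $\Gamma\subset\mathbb R^V$ be the union of the segments $[e_u,e_v]$ over active arcs $u\to v$. For $h\in[-1,1]$, let $\varphi_h:\Gamma\to\Gamma$ move each point a signed distance $h$ along the arcs. Arcs have length one, and the motion stops at the ends of paths.

For a nonnegative vector $\xi$ with at most two nonzero entries, define $p(\xi)$ in two steps.

1. Set to zero the entries at vertices that meet no active arc.
2. If two positive entries remain and their vertices are not joined by an active arc, subtract the smaller entry from both.

Put $r=\|p(\xi)\|_1$. If $r>0$, then $\pi=p(\xi)/r$ belongs to $\Gamma$. Define
$$R(\xi)=b\,\varphi_h(\pi)+(1-b)\,e_o,\qquad b=[4r-1]_0^1,\qquad h=[8r-5]_{-1}^1, \tag{2}$$
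with $R(\xi)=e_o$ if $r=0$. Thus a strong reading moves forward, an intermediate reading moves backward, and a weak reading returns to the root.

**Payoffs.** The *nominal targets* in the color community and in address community $j$ are
$$F^0(t)=\sum_vR(\xi)_v\,\psi_{\chi(v)}(t),\qquad F^j(t)=\sum_vR(\xi)_v\,\psi_{w_j(v)}(t). \tag{3}$$
They lie in $[-1,1]$ because $R(\xi)$ is a probability vector.

**Definition 2 (Line game).** In a *line game*, each type in each community has a target $f(t)\in[-1,1]$ that is a function of the aggregates. A player with action $a$ and threshold $\theta$ receives $a\,(f(t)-\theta)$.

The basic case is $f=F$. We allow other targets and additional graded communities for use in Section 3.

### 2.4 Line games: Equilibrium concept

**Definition 3 (Stable profile).** A player is *dissatisfied* if $a\,(f(t)-\theta)<-\eta$. A pure profile is *stable* if the dissatisfied players have mass at most $\min\{\eta,\beta/2\}$ in every community.

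We need two properties of the type distributions.

**Assumption 1 (Near orthogonality).** In each graded community, $|\int\psi_c\psi_{c'}\,d\mu|\le\eta$ for all labels $c\ne c'$.

**Assumption 2 (Separation).** In each address community, $\int\psi_c\psi_{c'}\,d\mu\le1-4\beta$ for all labels $c\ne c'$.

For a continuum of uniformly distributed types, all these integrals vanish. Assumption 2 is much weaker than Assumption 1, and this is what gives the exponent $1-\delta$.

**Example 1.** Take uniform types and nominal targets, and let $v$ be the last vertex of an active path. Let the color players play $\psi_{\chi(v)}(t)$ and let address community $j$ play $\psi_{w_j(v)}(t)$. Then $\xi=R(\xi)=e_v$, and every player is best responding.

### 2.5 Line games: Properties of the equilibrium

Every stable profile reveals a solution, even when the targets are perturbed.

**Theorem 1 (Location).** *Suppose Assumptions 1 and 2 hold. Let $a$ be a stable profile at which all color and address targets are within $1/200$ of their nominal values. Then the set $\{o\}\cup\operatorname{supp}\xi(a)$, which has at most three elements, contains a solution.*

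The proof has two cases. If $R(\xi)$ lies on $\Gamma$, the population reproduces it. The reading is then strong, so the response moves forward unless the path ends. If $R(\xi)$ lies off $\Gamma$, the response moves backward and cannot sustain the reading that produced it, unless a path begins there.

## 3. Line games with private payoffs

We now split the instance between two parties. Fix a function $g:\mathcal X\times\mathcal Y\to\{0,1\}$ on finite sets, to be specified in Section 5.1. For each bit of the instance, Alice holds an element of $\mathcal X$ and Bob holds an element of $\mathcal Y$. The bit is the value of $g$ on these two *shares*. We write $I=(A,B)$ for the pair of inputs, and $R_I$, $F_I$ for the corresponding response and nominal targets.

For each vertex $v$, consider three messages.

1. Alice sends her shares of the record of $v$.
2. Bob sends his shares of that record and of the records of the neighbors it names.
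3. Alice sends her shares of those neighbors' records.

Call these $M^1_I(v),M^2_I(v),M^3_I(v)$. Each has $O(q)$ bits and is determined by $v$, the sender's input and the earlier messages. Together they determine the active arcs at $v$.

We add three graded *message communities*, with aggregates $y^1,y^2,y^3$. Their labels are pairs consisting of a color and a message. For $k=1,2,3$, set
$$Y^k_I(\xi)=\frac12\sum_v\xi_v\,e_{(\chi(v),M^k_I(v))}.$$
The nominal target in message community $k$ is $F_I(t)=\sum_cY^k_I(\xi)_c\,\psi_c(t)$.

Nominal targets may depend on both inputs. We remove this dependence with the extension formula of McShane (1934). Assign *stage* $k$ to message community $k$, and stage $4$ to the color and address communities. For $k\le3$, let $\mathcal I_k$ be the set of input pairs that agree with $I$ on the input of the $k$th sender. Let $\mathcal I_4$ be the set of all input pairs. In a community of stage $k$, use the target
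$$f(t)=\Big[\min_{J\in\mathcal I_k}\Big\{F_J(t)+320\sum_{k'<k}\|y^{k'}-Y^{k'}_J(\xi)\|_\infty\Big\}\Big]_{-1}^1. \tag{4}$$
Each payoff function is now determined by $A$ alone or by $B$ alone.

**Theorem 2 (Private payoffs).** *Suppose Assumptions 1 and 2 hold, and use the targets (4).*

1. *Every target is Lipschitz in the aggregates, in the supremum norm, with a constant depending only on $\beta$.*
2. *For every stable profile $a$, the set $\{o\}\cup\operatorname{supp}\xi(a)$ contains a solution.*

## 4. Sampled line games

### 4.1 Sampling procedure

All labels can be written with at most $C_1q$ bits, for an absolute constant $C_1\ge1$. Let $H$ be the binary entropy function. Choose $\beta=\beta(m)$ so small that
$$(1+1/m)\,(1-H(2\beta))>1. \tag{5}$$

**Definition 4 (Sampled population).** Draw $\lceil(1+1/m)q\rceil$ types for each address community and $\lceil4C_1q/\eta^2\rceil$ types for each of the four graded communities, independently and uniformly from $[0,1]$. Give each community the empirical distribution of its types.

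**Lemma 1 (Sampling).** *For fixed $m$, the sampled population satisfies Assumptions 1 and 2 with probability tending to one as $q\to\infty$.*

The sampled population has at most $(m+C)q$ players, where $C$ is an absolute constant. Since $\log_2N=mq$, the relative overhead vanishes as $m$ grows.

### 4.2 Sampled line games are large games

Given $n$, put $q=\lfloor n/(m+C)\rfloor$ and fix a sample of distinct types satisfying both assumptions. The sample does not depend on $I$. Add players with constant payoffs until there are $n$ players.

For a scale $\tau\in(0,1/4]$, let $\mathcal G_\tau(I)$ be the game in which each sampled player receives
$$\tfrac12+\tau\,a\,(f(t)-\theta),$$
rounded down to a multiple of $n^{-2}$, with $f$ given by (4). These payoffs lie in $[0,1]$.

**Theorem 3 (Sampled equilibria).** *For each $m\ge3$ there are $L\ge1$ and $\varepsilon>0$ such that the following hold for all sufficiently large $n$ and all $I$.*

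1. *The game $\mathcal G_{1/(4L)}(I)$ is large, and each of its pure weak $4\varepsilon$-equilibria is stable.*
2. *The game $\mathcal G_{1/4}(I)$ is $L/n$-Lipschitz, and each of its pure $\eta/8$-Nash equilibria is stable.*

## 5. Complexity of large games

### 5.1 Hardness of the search problem

Consider a search problem $S$ on bit strings in which every input has a solution. An input is *critical* if its solution is unique. Given a rule $\phi$ that selects a solution for each input, a block of bits is *sensitive* at $x$ if flipping it changes $\phi(x)$. The *critical block sensitivity* $\operatorname{cbs}(S)$ is the largest $s$ such that every rule has $s$ disjoint sensitive blocks at some critical input.

We use the following published result.

**Theorem (Huynh and Nordström, 2012; Göös and Pitassi, 2018).** *There is a fixed function $g:\mathcal X\times\mathcal Y\to\{0,1\}$ on finite sets with the following property. For every such problem $S$, if each input bit is split between Alice and Bob by $g$, then solving $S$ by a randomized protocol with a sufficiently small constant error probability requires $\Omega(\operatorname{cbs}(S))$ bits.*

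This is the function $g$ used in Section 3.

**Lemma 2 (Sensitivity).** *For fixed $m$ and sufficiently large $q$, the problem of Section 2.2 has critical block sensitivity at least $N/(153(m+1))$.*

### 5.2 Lower and upper bounds

**Theorem 4 (Main result).** *For every $\delta>0$ there is $\varepsilon_\delta>0$ such that the following holds for all sufficiently large $n$. Any query algorithm, protocol or uncoupled dynamics that finds a weak $\varepsilon_\delta$-equilibrium of every large $n$-player game with two actions has cost at least $2^{(1-\delta)n}$.*

In particular, the bound holds for $\varepsilon_\delta$-Nash equilibria, mixed or pure. No single error can serve for every $\delta$.

**Proposition 1 (Upper bound).** *For $\varepsilon\in(0,1)$, an $\varepsilon$-Nash equilibrium of a large game can be found with at most $2n\,2^{(1-\varepsilon/2)n}$ queries.*

We finally consider other bounds on influence.

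**Corollary 1 (General influence).** *Consider $\lambda$-Lipschitz games with two actions, where $\lambda=\lambda(n)>0$.*

1. *If $\varepsilon\ge2\lambda n$, a pure $\varepsilon$-Nash equilibrium can be found with $n+1$ queries.*
2. *If $\varepsilon\le\varepsilon_\delta\min\{1,\lambda n\}$ and $n$ is sufficiently large, finding a weak $\varepsilon$-equilibrium has cost at least $2^{(1-\delta)n}$.*
3. *If $\lambda n\to\infty$, finding a pure $\eta/8$-Nash equilibrium in games that have one has query complexity $2^{(1-o(1))n}$.*

## 6. Conclusion

A bound of $1/n$ on individual influence does not make approximate equilibria accessible. At small constant error, the exponent of exhaustive search cannot be substantially improved, and no uncoupled learning rule converges quickly in all large games. Efficient methods for anonymous, aggregative and graphon games must therefore use more than the small influence of each player.

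The largest error at which exponentially many queries are needed remains unknown. Theorem 4 shows that it is positive, and Goldberg, Marmolejo-Cossío and Wu (2019) show that it is at most $1/8$.

## Appendices

**Summary of notation.** We write $e_v$ for a standard basis vector and $\operatorname{supp}\xi$ for the set of nonzero coordinates of $\xi$. The norms $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are unnormalized. Truncation to an interval is $[x]_\alpha^{\alpha'}=\min\{\alpha',\max\{\alpha,x\}\}$, and $x_+=\max\{x,0\}$. The $j$th coordinate of the address of $v$ is $w_j(v)$.

## A. Line games: Properties of the response operator

**Lemma 3 (Properties of $\xi$).** *Under Assumption 2, distinct vertices with $\nu_v>0$ have distinct colors, and $\xi$ has at most two nonzero entries. If the aggregates of two profiles differ by at most $\Delta$ in every entry, then $\|\xi-\xi'\|_1\le4(2+1/\beta)\Delta$.*

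*Proof.* For distinct labels $c,c'$ of an address community,
$$z_c+z_{c'}\le\int|\psi_c+\psi_{c'}|\,d\mu=1+\int\psi_c\psi_{c'}\,d\mu\le2-4\beta.$$
So at most one label has aggregate greater than $1-2\beta$. If $\nu_v>0$, then $w_j(v)$ is that label for at least $m-1$ values of $j$. Two such vertices therefore share at least $m-2$ address coordinates, and (C2) gives the first claim.

At most two colors have $\omega_c>0$, which gives the second claim.

Order statistics are $1$-Lipschitz in the supremum norm. Each $\xi_v$ therefore changes by at most $(2+1/\beta)\Delta$, and at most four entries change. ∎

Let $d$ be the distance along $\Gamma$, ignoring orientation, with $d=\infty$ between different components.

**Lemma 4 (Geometry of $\Gamma$).** *For $\pi,\pi'\in\Gamma$,*
$$\min\{d(\pi,\pi'),1\}\le\|\pi-\pi'\|_1\le2\min\{d(\pi,\pi'),1\}.$$

*Proof.* The upper bound holds because each arc has $\ell_1$-length $2$ and $\Gamma$ has $\ell_1$-diameter at most $2$.

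For the lower bound, the norm equals $2$ if the supports are disjoint. Otherwise the supports share a vertex, which has weights $1-s$ and $1-s'$ in the two points. If the points lie on one arc, the norm is $2|s-s'|\ge d$. If they lie on different arcs, the other ends of those arcs are distinct, and the norm is at least $s+s'\ge d$. ∎

**Lemma 5 (Properties of $R$).** *On nonnegative vectors with at most two nonzero entries:*

1. *$p$ is $1$-Lipschitz in $\ell_1$, fixes $\Gamma$, and satisfies $p(\xi)\le\xi$ entrywise;*
2. *$R$ is $40$-Lipschitz in $\ell_1$;*
3. *$R(\xi)$ is determined by $\xi$ and the active arcs at the vertices of $\operatorname{supp}\xi$.*

*Proof.* 1. On vectors supported in a fixed pair of vertices, $p$ is the identity, a coordinate projection, or the map $(s,s')\mapsto((s-s')_+,(s'-s)_+)$. Each of these is $1$-Lipschitz. For general $\xi,\xi'$, pass through their entrywise minimum $\xi''$, using
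$$\|\xi-\xi''\|_1+\|\xi''-\xi'\|_1=\|\xi-\xi'\|_1.$$
The other two properties follow from the definition.

2. Moving along a path or cycle, with stopping at the ends, does not increase $d$. By Lemma 4,
$$\|\varphi_h(\pi)-\varphi_{h'}(\pi')\|_1\le2\|\pi-\pi'\|_1+2|h-h'|.$$
Let $\Delta=\|\xi-\xi'\|_1$. Then $|r-r'|\le\Delta$, $|b-b'|\le4\Delta$ and $|h-h'|\le8\Delta$.

If $r,r'\ge1/4$, then $\|\pi-\pi'\|_1\le2\Delta/r\le8\Delta$. Hence
$$\|R(\xi)-R(\xi')\|_1\le8\Delta+16\Delta+16\Delta=40\Delta.$$
If, say, $r'<1/4$, then $b'=0$ and the difference is at most $2b\le8\Delta$.

3. The active arcs at $\operatorname{supp}\xi$ determine $p(\xi)$. Since $|h|\le1$, the motion from $\pi$ uses only arcs that meet $\operatorname{supp}\pi\subseteq\operatorname{supp}\xi$. ∎

**Lemma 6 (Graded communities).** *Consider a graded community satisfying Assumption 1, at a stable profile. Suppose that $\|Y\|_1\le1$ and $|f(t)-\sum_cY_c\psi_c(t)|\le\rho$ for all $t$. Then its aggregate satisfies $\|z-Y\|_\infty\le5\eta+\rho$.*

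*Proof.* Fix $t$ and put $P=K(1+f(t))/2$, so that $f(t)-\theta_l=(2P-2l+1)\eta$. A player who is not dissatisfied plays $1$ if $l<P$, and plays $-1$ if $l>P+1$.

Let $D(t)$ be the number of dissatisfied players of type $t$. The number playing $1$ is then within $1+D(t)$ of $P$. Hence $|\bar a(t)-f(t)|\le2(1+D(t))/K$, and stability gives $\int|\bar a-f|\,d\mu\le4\eta$.

It follows that $z_c$ is within $4\eta+\rho$ of $\sum_{c'}Y_{c'}\int\psi_{c'}\psi_c\,d\mu$. By Assumption 1, this sum is within $\eta$ of $Y_c$. ∎

## B. Omitted proofs

### B.1 Section 2: Omitted proofs

**Proof of Theorem 1.** We may assume that $o$ is not a solution, so $e_o\in\Gamma$. Write $R=R(\xi)$ and $\gamma=1/100$, and let $Y_c=\sum_{v:\chi(v)=c}R_v$.

Lemma 6 gives $\|z^0-Y\|_\infty\le\gamma$. In particular $z^0_{(3)}\ge-\gamma$, so
$$\xi_v\le\omega_{\chi(v)}\le Y_{\chi(v)}+2\gamma\qquad\text{for all }v. \tag{6}$$

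*Case 1: $R\in\Gamma$.* Choose an active arc $u\to v$ with $R\in[e_u,e_v]$. The addresses of $u$ and $v$ agree in at least $m-1$ coordinates. For each such coordinate $j$, the nominal target is $\psi_{w_j(u)}(t)\in\{-1,1\}$. Every player of community $j$ who is not dissatisfied plays this value, so $z^j_{w_j(u)}\ge1-\beta$. Thus $\nu_u=\nu_v=1$.

Since $Y$ has at most two nonzero entries, $|z^0_{(3)}|\le\gamma$, and so $\|\omega-Y\|_\infty\le2\gamma$. By (C1), $\xi_u$ and $\xi_v$ are within $2\gamma$ of $R_u$ and $R_v$. By Lemma 3, any other vertex of $\operatorname{supp}\xi$ has a color different from $\chi(u)$ and $\chi(v)$, so its entry is at most $2\gamma$. There are at most two such vertices. Therefore $\|\xi-R\|_1\le8\gamma$.

Lemma 5 now gives $\|p(\xi)-R\|_1\le8\gamma$. Hence
$$|r-1|\le8\gamma,\qquad\|\pi-R\|_1\le16\gamma<1.$$
In particular $r\ge3/4$, so $R=\varphi_1(\pi)$.

If the motion from $\pi$ covered a full unit of length, then $d(\pi,R)=1$, because cycles have length at least $3$. This contradicts Lemma 4. So the motion stops at the last vertex of a path after less than one unit. That vertex is a solution, and it lies in $\operatorname{supp}\pi\subseteq\operatorname{supp}\xi$.

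*Case 2: $R\notin\Gamma$.* Then $0<b<1$, so $1/4<r<1/2$ and $h=-1$. If $\pi$ is the last vertex of a path, we are done. Otherwise
$$\pi=(1-s)e_u+se_v$$
for an active arc $u\to v$ and some $s\in[0,1)$.

We have $u\ne o$, since $u=o$ would give $R=e_o\in\Gamma$. If no active arc enters $u$, then $u\in\operatorname{supp}\xi$ is a solution.

It remains to exclude an active arc $u'\to u$. In that case
$$R=b(1-s)e_{u'}+bs\,e_u+(1-b)e_o.$$
The vertices $u',u,v$ lie in different layers, and neither $u$ nor $v$ is the root. By (C1), $Y_{\chi(v)}=0$ and $Y_{\chi(u)}=bs$. Since $r\pi\le\xi$, inequality (6) gives
$$rs\le2\gamma,\qquad r(1-s)\le s+2\gamma.$$
The first inequality gives $s\le8\gamma$. Adding the two gives $r\le12\gamma<1/4$, a contradiction. ∎

### B.2 Section 3: Omitted proofs

**Proof of Theorem 2.** 1. The maps $Y_J^k$ are $1/2$-Lipschitz in $\ell_1$. By Lemmas 3 and 5, each expression in braces in (4) is Lipschitz in the aggregates, with a constant depending only on $\beta$. Taking a minimum and truncating preserve this constant.

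2. Fix a stable profile and its vector $\xi$. The vertices of $\operatorname{supp}\xi$ have distinct colors. Hence, for any input pair $J$ and $k\le3$,
$$\|Y_I^k-Y_J^k\|_\infty=\tfrac12\max\{\xi_v:M_I^k(v)\ne M_J^k(v)\}, \tag{7}$$
where an empty maximum is zero.

Fix a stage $k$ and $J\in\mathcal I_k$. Let $T$ be the set of $v\in\operatorname{supp}\xi$ for which some message before stage $k$ differs between $I$ and $J$. Since $|T|\le2$, equation (7) gives
$$\sum_{v\in T}\xi_v\le4\sum_{k'<k}\|Y_I^{k'}-Y_J^{k'}\|_\infty.$$

If $k\le3$, the $k$th sender has the same input in $I$ and $J$. The $k$th messages therefore agree on $\operatorname{supp}\xi\setminus T$, and $\|Y_I^k-Y_J^k\|_1\le\sum_{v\in T}\xi_v$.

If $k=4$, let $\xi^\circ$ be $\xi$ with the entries in $T$ set to zero. The two instances have the same active arcs at $\operatorname{supp}\xi^\circ$, so $R_I(\xi^\circ)=R_J(\xi^\circ)$ by Lemma 5. The Lipschitz bound of that lemma gives $\|R_I(\xi)-R_J(\xi)\|_1\le80\sum_{v\in T}\xi_v$.

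In both cases, the nominal targets of stage $k$ satisfy
$$|F_I(t)-F_J(t)|\le320\sum_{k'<k}\|Y_I^{k'}-Y_J^{k'}\|_\infty. \tag{8}$$

Put $E_k=\sum_{k'<k}\|y^{k'}-Y_I^{k'}\|_\infty$. Choosing $J=I$ shows that the minimum in (4) is at most $F_I(t)+320E_k$. By (8) and the triangle inequality, it is at least $F_I(t)-320E_k$. Since $F_I(t)\in[-1,1]$, we obtain
$$|f(t)-F_I(t)|\le320E_k.$$

We have $E_1=0$ and $\|Y_I^k\|_1\le1$. Lemma 6 gives $E_{k+1}\le321E_k+5\eta$ for $k=1,2,3$. Therefore
$$320E_4\le5\eta\,(321^3-1)<1/200,$$
and Theorem 1 applies. ∎

### B.3 Section 4: Omitted proofs

**Proof of Lemma 1.** We have $\psi_c\psi_{c'}=\psi_{c\oplus c'}$. For a nonzero string $c$, the values of $\psi_c$ at the sampled types are independent uniform signs.

Consider a graded community with $k\ge4C_1q/\eta^2$ types. By Hoeffding's inequality and a union bound, Assumption 1 fails with probability at most
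$$2^{C_1q}\cdot2e^{-\eta^2k/2}\le2^{C_1q+1}e^{-2C_1q}\to0.$$

Consider an address community with $k\ge(1+1/m)q$ types. Assumption 2 fails only if, for some nonzero $c\in\{0,1\}^q$, fewer than $2\beta k$ of the signs are negative. This has probability at most $2^q\,2^{-k(1-H(2\beta))}$, which tends to zero by (5).

A union bound over the $m+4$ communities completes the proof. ∎

**Proof of Theorem 3.** For large $n$, every community has at least $q\ge n/(2(m+C))$ players. One player changes any aggregate by at most $2/q$ in each entry. By Theorem 2, there is $L=L(m)\ge1$ such that one player changes any target by at most $L/n$.

Thus $\mathcal G_\tau(I)$ is $(\tau L/n+n^{-2})$-Lipschitz. This gives both Lipschitz claims.

By switching actions, a dissatisfied player gains at least
$$\tau(2\eta-L/n)-n^{-2}\ge\tau\eta$$
for large $n$. Taking $\tau=1/4$ shows that a pure $\eta/8$-Nash equilibrium has no dissatisfied player, which proves part 2.

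For part 1, take $\tau=1/(4L)$ and
$$\varepsilon=\frac{\tau\eta\,\min\{\eta,\beta/2\}}{8(m+C)}.$$
At a pure weak $4\varepsilon$-equilibrium, the number of dissatisfied players is at most $4\varepsilon n/(\tau\eta)\le q\min\{\eta,\beta/2\}$. The profile is therefore stable. ∎

### B.4 Section 5: Omitted proofs

**Proof of Lemma 2.** Fix a rule $\phi$ that selects a solution of every instance.

*Step 1: Routes.* Identify $u\in\mathbb F^m$ with the *terminal* $(0,u,0)$. Call a pair $(j,w)$ with $1\le j<m$ a *hub*. The *route* from terminal $u$ to terminal $v$ passes through the hubs
$$\big(j,\,(v_1,\dots,v_j,u_{j+1},\dots,u_m)\big),\qquad j=1,\dots,m-1.$$
The pairs $(u,v)$ routed through a given hub form a product set of size $Q^jQ^{m-j}=N$.

A system of disjoint directed paths on the terminals becomes an instance once the routes through each hub are given distinct lanes. All unused pointers are set to a fixed encoding of "none".

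*Step 2: Critical instances.* Let $\sigma=(\sigma_1,\dots,\sigma_N)$ be a uniformly random ordering of the terminals with $\sigma_1=o$. Call $\sigma$ *good* if every hub lies on fewer than $Q$ of the routes $\sigma_i\to\sigma_{i+1}$.

Suppose a hub lies on at least $Q$ routes. Then $s=Q/2$ of them have indices $i\ge2$ of the same parity, so they use disjoint pairs of positions. For a fixed hub and fixed indices, this has probability at most $N^s/(N-Q)^{2s}\le(4/N)^s$. There are at most $N^s/s!$ sets of indices and at most $mN$ hubs. Hence
$$\Pr[\sigma\text{ is not good}]\le mQ^m\,\frac{4^{Q/2}}{(Q/2)!}\to0.$$

For good $\sigma$, assign lanes by an independent uniformly random injection at each hub. The resulting instance $x$ is critical, with $\phi(x)=\sigma_N$.

*Step 3: Two perturbations.* Choose $k$ uniformly from $\{2,\dots,N/2\}$ and, independently, $i$ uniformly from $\{1,\dots,N/2-1\}$. Form an instance $x'$ in one of two ways.

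- *Cut.* Delete the route $\sigma_{N-k}\to\sigma_{N-k+1}$.
- *Bypass.* Delete $\sigma_i\to\sigma_{i+1}$ and $\sigma_{i+k}\to\sigma_{i+k+1}$, and add $\sigma_i\to\sigma_{i+k+1}$. At each of its hubs, the new route takes a uniformly random lane not used in $x$.

Ignoring lanes and goodness, both operations give the same distribution on pairs of paths. Given $k$, it is uniform over pairs of disjoint paths in which the first starts at $o$ and has $N-k$ terminals, and the second has $k$ terminals. Given a good $\sigma$ and the values of $i$ and $k$, the lanes of $x'$ are independent uniform injections under either operation.

Draw a pair of paths from this common distribution, and give it uniform lanes whenever this is possible. Let $P_1$ and $P_2$ be the probabilities that lanes can be assigned and that $\phi$ selects the last terminal of the first or second path, respectively. Then $P_1+P_2\le1$.

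The terminal $\sigma_N$ ends the first path after a bypass, and the second path after a cut. So the event that $\sigma$ is good and $\phi(x')=\sigma_N$ has probability at most $P_1$ for a bypass and at most $P_2$ for a cut. One of these is at most $1/2$.

By Step 2, for large $q$ we can therefore fix one operation and one critical instance $x$ such that
$$\Pr[\phi(x')\ne\phi(x)\mid x]\ge1/3. \tag{9}$$

*Step 4: Disjoint blocks.* A perturbation *touches* the vertices on its deleted and added routes. It touches at most $3(m+1)$ vertices and changes only their records.

A fixed vertex lies on at most two routes of $x$, and each route is deleted with probability at most $2/(N/2-1)$. The ends of the added route are uniform over $(N/2-1)^2$ ordered pairs, and at most $2N$ pairs can be routed through the fixed vertex. For large $N$, the vertex is therefore touched with probability at most
$$\frac{4}{N/2-1}+\frac{2N}{(N/2-1)^2}\le\frac{17}{N}.$$

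Suppose we have chosen $s<N/(153(m+1))$ perturbations that change $\phi$ and touch disjoint sets of vertices. A random perturbation meets one of these sets with probability at most $51(m+1)s/N<1/3$. By (9), we can add another perturbation to the collection. The changed bits form the required disjoint sensitive blocks. ∎

The next lemma is the standard purification argument (Kalai, 2004; Azrieli and Shmaya, 2013).

**Lemma 7 (Purification).** *Let $a$ be drawn from a weak $\varepsilon$-equilibrium of a large game with $n\ge\varepsilon^{-2}$. With probability at least $1/2$, $a$ is a pure weak $4\varepsilon$-equilibrium.*

*Proof.* Let $D_i=u_i(1,a_{-i})-u_i(-1,a_{-i})$. Player $i$ has regret $(-a_iD_i)_+$ at $a$, and regret $\mathbb E(-a_i\mathbb ED_i)_+$ at the mixed profile.

One coordinate changes $D_i$ by at most $2/n$. The Efron–Stein inequality gives $\operatorname{Var}D_i\le1/n$. The expected average regret at $a$ is therefore at most $\varepsilon+n^{-1/2}\le2\varepsilon$. Markov's inequality completes the proof. ∎

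**Proof of Theorem 4.** Choose $m\ge3$ with $m/(m+C)>1-\delta$. Take $L$ and $\varepsilon_\delta=\varepsilon$ from Theorem 3. Suppose that a procedure of cost $T$ finds weak $\varepsilon$-equilibria of large games.

Given $I=(A,B)$, Alice and Bob simulate the procedure on $\mathcal G_{1/(4L)}(I)$. Each payoff function is known to at least one of them.

- A broadcast bit costs one bit.
- A query costs $O(n\log n)$ bits, because payoffs are multiples of $n^{-2}$.
- A period of uncoupled dynamics costs $n$ bits.

For a protocol or query algorithm, they then draw a pure profile $a$ from the output and share it. They test each vertex of $\{o\}\cup\operatorname{supp}\xi(a)$ using the messages of Section 3. This costs $O(n)$ further bits. For dynamics, they perform the test on the realized profile of every period.

By Lemma 7 and Theorems 2 and 3, they find a solution with probability at least $\frac23\cdot\frac12$. For dynamics, Lemma 7 is applied conditionally on the past, at the first period whose mixed profile is a weak $\varepsilon$-equilibrium.

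Since solutions are verified, a constant number of repetitions makes the error probability smaller than any prescribed constant. The theorem quoted in Section 5.1 and Lemma 2 now give
$$(T+1)\,n\log n=\Omega(N/m).$$
Finally, $N=2^{mq}\ge2^{mn/(m+C)-m}$. By the choice of $m$, we get $T\ge2^{(1-\delta)n}$ for all sufficiently large $n$. ∎

**Proof of Proposition 1.** Fix a set $J$ of $\lfloor\varepsilon n/2\rfloor$ players. Let $\tilde u_i(a)$ be the payoff of player $i$ after the actions in $J\setminus\{i\}$ are reset to $1$. Then $|\tilde u_i-u_i|\le\varepsilon/2$, so an exact equilibrium of $\tilde u$ is an $\varepsilon$-Nash equilibrium of $u$.

The game $\tilde u$ is determined by the profiles in which at most one player of $J$ plays $-1$. There are $(|J|+1)2^{n-|J|}\le2n\,2^{(1-\varepsilon/2)n}$ such profiles. ∎

**Proof of Corollary 1.** 1. Query one profile and its $n$ neighbors, and let every player best respond to that profile. The moves of the other players change each of a player's two payoffs by at most $\lambda n$. Every regret is therefore at most $2\lambda n$.

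2. Multiply the payoffs of a large game by $\min\{1,\lambda n\}$ and apply Theorem 4.

3. Fix $\delta>0$ and choose $m$ as in the proof of Theorem 4. For large $n$, the games $\mathcal G_{1/4}(I)$ are $L/n$-Lipschitz and hence $\lambda$-Lipschitz.

Azrieli and Shmaya (2013) prove that an $n$-player game with two actions and Lipschitz constant at most $\varepsilon/\sqrt{8n\log(4n)}$ has a pure $\varepsilon$-Nash equilibrium. So these games have pure $\eta/8$-Nash equilibria for large $n$. By Theorem 3, each such equilibrium is stable.

The simulation in the proof of Theorem 4, without the purification step, gives the lower bound $2^{(1-\delta)n}$. Since $\delta$ is arbitrary and $2^n$ queries reveal the whole game, the claim follows. ∎
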